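\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage,times,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{invariant}[theorem]{Invariant}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbf{E}}
\newcommand{\ceil}[1]{\lceil #1\rceil}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\let\phi=\varphi

\title{A Short Analysis of Consistent Hashing with Bounded Loads}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In dynamic load balancing, $m$ clients (balls) are kept assigned to $n$
servers (bins) while both come and go. Mirrokni, Thorup, and Zadimoghaddam
showed how consistent hashing can enforce a maximum load of $\ceil{cm/n}$ for
any $c=1+\eps>1$. The expected number of balls moved by an update is within a
factor $O(1/\eps^2)$ of the unavoidable number for $c\le2$, and within a factor
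$1+O((\log c)/c)$ for $c\ge2$. They proved the two bounds by separate
arguments, the second being the harder one.

We give one short proof of both bounds. It keeps all the original assumptions:
5-independent or simple tabulation hashing, a hash range as small as $n$, any
ratio $m/n$, and arbitrary choices of which balls to move. A run of full bins
is caused either by a surplus of balls or by a shortage of bins. In the first
case we bound its size by counting bins, and in the second by counting balls.
The count is then independent of the cause, and each expectation reduces to a
single sum over powers of two.
\end{abstract}

\section{Introduction}

A dynamic load balancer assigns \emph{clients}, or \emph{balls}, to
\emph{servers}, or \emph{bins}. Either may join or leave at any time. No bin
should be overloaded, a ball should be easy to find from its ID, and an update
should relocate few balls. With $m$ balls and $n$ bins, a ball update must move
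the ball itself, and a bin update must move $m/n$ balls on average.

Consistent hashing \cite{KLL97} meets these lower bounds but puts no limit on
the loads. Mirrokni, Thorup, and Zadimoghaddam \cite{MTZ18} added capacities,
governed by a \emph{balancing parameter} $c>1$, and proved that they cost few
extra moves. The purpose of this paper is to give a simpler proof of their main
result. We first recall the scheme, which we do not change.

\subsection{Background: Consistent hashing with forwarding}\label{sec:scheme}

\paragraph{The cycle.}
Balls and bins are both called \emph{keys}. They are hashed to the positions
$0,\dots,r-1$ of a cycle. Ties are broken by putting balls before bins, and
then by ID. This gives a cyclic order on all keys, both the \emph{active} keys
that are in the system and the \emph{passive} keys that are not. At least one
bin is always active. A ball \emph{hashes directly} to the first active bin
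after it. It \emph{passes} the bins that lie strictly between it and the bin
holding it. A bin is \emph{full} if its load is at least its capacity. The
system is \emph{settled} if no load exceeds its capacity and the following
holds.

\begin{invariant}\label{inv}
Every active bin that is passed by a ball is full.
\end{invariant}

A search for a ball $q$ visits the bins clockwise from $q$, and stops at the
first bin that holds $q$ or is not full.

\paragraph{Steps and moves.}
Updates are composed of two kinds of \emph{steps}, each leading from one
settled state to another.
\begin{itemize}
\item A \emph{tightening} step inserts a ball in the bin it hashes directly to,
lowers a capacity by one, or closes a bin by setting its capacity to $0$. Then,
while some bin exceeds its capacity, any one of its balls is forwarded to the
next bin.
\item A \emph{loosening} step deletes a ball, raises a capacity by one, or
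opens an empty bin. Then, while some ball passes a non-full bin, any such ball
is moved back into such a bin.
\end{itemize}
Each relocation counts as a \emph{move}. The total capacity will always exceed
the number of balls. Since forwarding keeps full bins full, some bin is never
full during a tightening step, and no ball travels around the whole cycle.

\paragraph{Capacities.}
The $i$th active bin, in a fixed order of the IDs, has capacity
\[
\max\Bigl\{1,\ \Bigl\lceil\frac{\ceil{cm}-i+1}{n}\Bigr\rceil\Bigr\}.
\]
Thus a total of $T=\max\{n,\ceil{cm}\}$ is shared as evenly as possible, and no
load exceeds $\ceil{cm/n}$. Inserting a ball or removing a bin can only raise
the capacities of the remaining bins. These increases are done first, one unit
per step in a fixed order, and the ball is inserted or the bin closed in the
last step. Deleting a ball and adding a bin use the inverse steps in the
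reverse order.

\paragraph{Hash functions.}
We assume $r\ge n$. Balls and bins use two independent hash functions, and the
operations do not depend on them. Each function is either 5-independent or
simple tabulation. In the latter case, a key $x$ consists of $\kappa=O(1)$
characters, and $h(x)=T_1[x_1]\oplus\dots\oplus T_\kappa[x_\kappa]$ for
independent random tables $T_i$.

\subsection{Our result: One proof for all balancing parameters}

Define
\[
\phi(c)=\frac{c}{c-1}\cdot\frac{1+\ln c}{c-1}.
\]
Both factors are decreasing in $c>1$. We have $\phi(c)=\Theta((\log c)/c)$ for
$c\ge2$, and $\phi(1+\eps)=\Theta(1/\eps^2)$ for $\eps\le1$. The following
statement therefore combines the two main theorems of \cite{MTZ18}.

\begin{theorem}[Mirrokni, Thorup, and Zadimoghaddam]\label{thm:main}
For every balancing parameter $c>1$, the following bounds hold in expectation,
whichever balls are chosen to move.
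\begin{itemize}
\item[(i)] A search visits $1+O(\phi(c))$ bins.
\item[(ii)] Inserting or deleting a ball moves $O(\phi(c))$ other balls.
\item[(iii)] When a bin is added or removed, $O(m/n)$ balls hash directly to
it, and $O(\phi(c)\,m/n)$ other balls are moved.
\end{itemize}
The same holds if all bins have a fixed capacity $C$, with $c>1$ taken as the
smaller of the values of $Cn/m$ before and after the operation.
\end{theorem}

\paragraph{The idea of the proof.}
Every cost is bounded by the size of an arc of the cycle that has at least as
many balls as capacity. Such an arc lies in a window that shows either a
surplus of balls or a shortage of capacity. A surplus depends only on the
balls, and we charge it the number of \emph{bins} in the window. A shortage
depends only on the bins, and we charge it according to the number of
\emph{balls} in the window, which must suffice to fill the bins of the arc.
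Either way, the charge is independent of the event that triggers it. The gain
for large $c$ comes out of the expected charge, since balls are scarce compared
with capacity.

\subsection{Relation to earlier analyses}

The only proof of Theorem~\ref{thm:main} that we know of is the original one
\cite{MTZ18}. For large $c$, it uses a double sum over the number of bins in a
run and the length of the run, with tail bounds of orders one to four chosen
case by case. For bounded $c$, it uses a second argument, based on an interval
inequality of P\v{a}tra\c{s}cu and Thorup \cite{PT12}. It relates runs to moves
through the uniqueness of loads and a flow argument. Here the two probabilistic
arguments become one, with a single tail estimate, and the moves are counted by
following tokens. We use no lemma of \cite{MTZ18} or \cite{PT12}. The further
results of \cite{MTZ18}, such as high probability bounds and running times, are
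not treated.

Several ingredients are borrowed. From \cite{MTZ18} we take the link between
full bins and crowded intervals, the split into independent ball and bin
events, and the observation that a capacity change matters only when two balls
are involved. Fourth moments were brought to linear probing by Pagh, Pagh, and
Ru\v{z}i\'c \cite{PPR09}, and sharpened to give $O(1/\eps^2)$ in \cite{PT12}.
The proof of Lemma~\ref{lem:tail} is the classical dyadic argument for maximal
inequalities \cite{Ser70,Mor76}. The facts on simple tabulation come from
\cite{TZ12,PT12,DKRT15}. What we add is the charging described above, and the
use of a shifted fourth moment that makes one tail estimate good enough for
every $c$.

Later work on bounded loads obtains better performance by modifying the scheme
\cite{CCS21,AKT21}. Zwick \cite{Zwi26} recently simplified the analysis of
ordinary linear probing with 5-independent hashing. In that setting the bins
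have fixed positions and unit capacities.

\section{High Level Analysis}

In this section we reduce Theorem~\ref{thm:main} to a statement about a fixed
set of keys.

\subsection{Saturated arcs}

An \emph{arc} is a set of keys that are consecutive in the cyclic order. When
counting the balls and bins of an arc, we count only the active ones. An arc is
\emph{saturated} if its number of balls is at least the total capacity of its
bins, and \emph{overloaded} if it is strictly larger.

\begin{lemma}\label{lem:arc}
In a settled state, let $b$ be a full bin, and let $a$ be the last non-full bin
before $b$. Then the arc $(a,b]$ is saturated. If $b$ is passed, the arc is
overloaded.
\end{lemma}
\begin{proof}
All bins in $(a,b]$ are full, and no ball passes $a$. Hence the balls held by
these bins lie in $(a,b]$. A ball passing $b$ also lies in $(a,b]$, and it is
held elsewhere.
\end{proof}

\subsection{Expected size of a saturated arc}

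For a key $q$, define the following maxima, each being $0$ if there is no arc
of the kind described.
\begin{align*}
D(q)&=\text{the largest number of bins in a saturated arc containing $q$},\\
D^+(q)&=\text{the largest number of bins in an overloaded arc containing $q$},\\
H(q)&=\text{the largest number of balls in an arc containing $q$ and no active bin}.
\end{align*}
They depend on the keys, their hash values, and the capacities, but not on
which bin holds which ball. The next theorem is proved in
Section~\ref{sec:exp}.

\begin{theorem}\label{thm:arcs}
Fix $m\ge1$ balls and $n$ bins. Let the capacities be fixed positive integers,
within a factor $4$ of each other, with total $\bar cm$ for some $\bar c>1$. If
$q$ is a passive ball or any bin, then
\[
\E[D(q)]=O\Bigl(\frac{\bar c}{(\bar c-1)^2}\Bigr),\qquad
\E[D^+(q)]=O\Bigl(\frac{1+\ln\bar c}{(\bar c-1)^2}\Bigr),\qquad
\E[H(q)]=O(m/n).
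\]
\end{theorem}

\subsection{Bounding the number of moves}

The \emph{tight state} of a step is the settled state after it if it is a
tightening step, and the settled state before it otherwise.

\begin{lemma}\label{lem:moves}
Evaluate $D$ and $D^+$ in the tight state of the step considered.
\begin{itemize}
\item[(a)] Inserting or deleting a ball $q$ takes at most $D(q)$ moves, where
$q$ is regarded as passive in $D(q)$.
\item[(b)] Changing the capacity of a bin $q$ by one takes at most $D^+(q)$
moves.
\item[(c)] Opening or closing a bin $q$ of capacity $u$ takes at most
$2uD^+(q)$ moves, not counting moves into or out of $q$ by balls that hash
directly to $q$.
\end{itemize}
\end{lemma}
\begin{proof}
In this proof, ``passed'' refers to the tight state. Let $b_1,b_2,\dots$ be its
active bins in clockwise order from $q$, with $b_1=q$ in case (b). Let
$b_{k+1}$ be the first of them that is not passed. If $k\ge1$, then
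Lemma~\ref{lem:arc}, applied to $b_k$, puts $q,b_1,\dots,b_k$ in an overloaded
arc. Thus $k\le D^+(q)$. In case (a) the arc is still saturated when $q$ is
made passive, so $k\le D(q)$.

Put $u=1$ in cases (a) and (b). We follow at most $u$ tokens, such that each
move sends one token clockwise.
\begin{itemize}
\item In a tightening step, the tokens are the units of load above capacity. A
move sends a token to the next bin, or makes it vanish there. The bin it leaves
is passed, because the forwarded ball never moves back.
\item In a loosening step, the tokens are the free slots created by the step.
Balls only move backwards. So a bin that receives a ball is either newly opened
or passed, and hence initially full. Either way, all its free slots are tokens.
When a ball moves back from $b'$ to $b$, a token goes from $b$ to $b'$, and all
the bins $b_i$ in $[b,b')$ are passed.
\end{itemize}
The tokens start at $q$ or at one of $b_1,\dots,b_{k+1}$, and they cannot get
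beyond $b_{k+1}$. Each token leaves each of $b_1,\dots,b_k$ at most once, which
accounts for at most $uk$ moves. This proves (a) and (b).

In case (c) there are at most $u$ further moves, all into or out of $q$.
Suppose one of them involves a ball that does not hash directly to $q$. This
ball passes the last active bin before $q$. By Lemma~\ref{lem:arc}, that bin
ends an overloaded arc, and extending the arc to $q$ adds no active bin. Hence
$D^+(q)\ge1$, and the further moves number at most $uD^+(q)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that the system holds some ball besides the subject of the
operation, as the claims are otherwise trivial. An update then changes
$T/n\ge1$ by at most a factor $2$. So all capacities occurring in it lie
between $\floor x$ and $\ceil{2x}\le4\floor x$ for some $x\ge1$. The order of
the steps keeps the total capacity at least $c$ times the number of balls. Thus
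Theorem~\ref{thm:arcs} applies with some $\bar c\ge c$ to every settled state
encountered, also if the subject ball is made passive. As $\phi$ is decreasing,
\begin{equation}\label{eq:use}
\E[D]=O(\phi(c)),\qquad \E[D^+]=O(\phi(c)/\bar c)=O(\phi(c)/c).
\end{equation}

\paragraph{Searches.}
Consider the bins visited in a search for $q$, except the last. If $q$ is
passive, they are full, so by Lemma~\ref{lem:arc} they lie with $q$ in a
saturated arc. If $q$ is active, it passes them, so they lie with $q$ in an
overloaded arc, which is still saturated when $q$ is made passive. In both
cases at most $1+D(q)$ bins are visited, with $q$ regarded as passive.

\paragraph{Ball updates.}
Besides the insertion or deletion itself, there are at most $\ceil c$ capacity
steps. By Lemma~\ref{lem:moves} and \eqref{eq:use}, the expected number of
moves is $O(\phi(c))+\ceil c\cdot O(\phi(c)/c)=O(\phi(c))$.

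\paragraph{Bin updates.}
Let the bin $q$ have capacity $u$. The other bins gain at most $u$ in total
capacity when $q$ leaves. So besides the opening or closing, there are at most
$u$ capacity steps. In each tight state, $u$ is at most four times the average
capacity, so $u=O(\bar cm/n)$, and \eqref{eq:use} gives
$u\,\E[D^+]=O(\phi(c)m/n)$. Lemma~\ref{lem:moves} charges at most $3u$ terms
$D^+$, so the moves it counts number $O(\phi(c)m/n)$ in expectation. Finally,
at most $H(q)$ balls hash directly to $q$, where $H(q)$ is evaluated with $q$
passive, and $\E[H(q)]=O(m/n)$.

\medskip
With a fixed capacity the proof is the same, without the capacity steps.
\end{proof}

\section{Analysing expectations for all capacities}\label{sec:exp}

It remains to prove Theorem~\ref{thm:arcs}. Throughout this section we
condition on the hash value of $q$. The two hash functions remain independent.
We write $z_+=\max\{z,0\}$, and $[A]$ for the indicator of an event $A$.

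\subsection{Basic probability bounds}

The usual fourth moment bound for a count with mean $\mu$ is $O(\mu+\mu^2)$.
The linear term is too large for us when $c$ is large. However, it is due to
the outcome $1$, and it disappears if we allow one ball for free.

\begin{lemma}\label{lem:moment}
Fix a set $P$ consisting of a fraction $p$ of the positions. Take $s$ keys
other than $q$, all balls or all bins, with weights $w_x\in[0,1]$. Let $X$ be
the total weight hashing to $P$, and let $\mu=sp$. Then
\begin{equation}\label{eq:fourth}
\E[(X-\E X)^4]\le\mu+O(\mu^2).
\end{equation}
If all weights are $1$, then also
\begin{equation}\label{eq:shift}
\E[X(X-1)]\le\mu^2\qquad\text{and}\qquad \E[(X-\mu-1)_+^4]=O(\mu^2).
\end{equation}
\end{lemma}
\begin{proof}
Both kinds of hashing are 3-independent, so the $s$ keys hash uniformly and
pairwise independently. Call a quadruple of these keys, with repetitions
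allowed, \emph{tangled} if no entry hashes independently of the other three.
There are $O(s^2)$ tangled quadruples. With 5-independent hashing, this is
because they contain at most two distinct keys. Simple tabulation is checked
below.

Let $Z_x=w_x([h(x)\in P]-p)$, and expand $\E[(\sum_xZ_x)^4]$ as a sum over
quadruples. The untangled ones contribute $0$. The $s$ quadruples $(x,x,x,x)$
contribute at most $p$ each. Any other quadruple contains two distinct keys
$x,y$, and contributes at most $\E|Z_x|\,\E|Z_y|\le4p^2$. This proves
\eqref{eq:fourth}.

The first bound in \eqref{eq:shift} follows from pairwise independence. For
$\mu\ge1$, the second follows from \eqref{eq:fourth}. For $\mu<1$, we have
$\Pr[X=1]\ge\E[X-X(X-1)]\ge\mu(1-\mu)$. So the outcome $X=1$ contributes at
least $\mu(1-\mu)^5\ge\mu-5\mu^2$ to the left side of \eqref{eq:fourth}, which
leaves $O(\mu^2)$ for all other outcomes. Finally, $(X-\mu-1)_+$ is $0$ when
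$X=1$, and it is always at most $|X-\mu|$.
\end{proof}

\paragraph{Tangled quadruples in simple tabulation.}
Identify a key $x$ with the incidence vector over $\mathbb F_2$ of the set of
pairs $(i,x_i)$. Then $h$ is a uniformly random linear map, so a key outside
the span of some other keys hashes independently of them. A nonempty set of
keys with sum zero has even size, and this size is not $2$. Hence at most five
keys include at most one such set, and it has size $4$. Indeed, two such sets
would have a symmetric difference of size $2$ with sum zero.

Apply this to the keys of a tangled quadruple, together with $q$ if it uses the
same hash function. Every key that occurs just once in the quadruple must
belong to the zero-sum set. If the quadruple has exactly three distinct keys,
they therefore sum to $q$, and two of them determine the third. This leaves
$O(s^2)$ choices. If it has four distinct keys, they sum to zero. By
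\cite{DKRT15}, at most $3^\kappa s^2$ quadruples from a set of $s$ keys sum to
zero.\footnote{More generally, $S_1\times\dots\times S_4$ contains at most
$3^\kappa\prod_i|S_i|^{1/2}$ quadruples with sum zero. The four last characters
must form two equal pairs, in one of three ways. For each way, fix the two
characters, use induction on $\kappa$, and sum over each character with the
Cauchy--Schwarz inequality.}

\subsection{Proof of Theorem \ref{thm:arcs}}

We write $c$ for $\bar c$, and put $\delta=1-1/c$. The average capacity is
$C=cm/n\ge1$, and all capacities lie in $[C/4,4C]$.

\paragraph{Surplus and shortage.}
Cut the cycle into $n$ \emph{cells} of $\floor{r/n}$ or $\ceil{r/n}$
consecutive positions. An \emph{interval} $I$ is a set of $|I|$ consecutive
cells. It covers a fraction $\lambda(I)/n$ of the cycle, where
$|I|/2\le\lambda(I)\le2|I|$. Let $X(I)$ be the number of balls in $I$, and
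$Y(I)$ the total capacity of the bins in $I$. Then
\begin{equation}\label{eq:means}
\E X(I)=C\lambda(I)/c,\qquad \E Y(I)\ge C\lambda(I)-4C.
\end{equation}
The term $4C$ allows for $q$ being an active bin, whose position is fixed.
Define the \emph{surplus} and the \emph{shortage} of $I$ as
\[
U(I)=\frac{X(I)-\E X(I)}{C},\qquad V(I)=\frac{\E Y(I)-Y(I)}{C}.
\]
Both are additive over disjoint intervals. Apply \eqref{eq:shift} to the balls,
using $C\ge1$, and \eqref{eq:fourth} to the bins other than $q$, weighted by
their capacities divided by $4C$. This gives
\begin{equation}\label{eq:UV}
\E[(U(I)-1)_+^4]=O(|I|^2/c^2),\qquad \E[(V(I)-1)_+^4]=O(|I|^2).
\end{equation}

Let $t_0$ be the smallest power of two that is at least $(80/\delta)^2$. From
now on, $t$ ranges over the powers of two with $t\ge t_0$. The \emph{window}
$W_t$ consists of the cells at distance less than $t$ from the cell of $q$.
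Define the events
\begin{align*}
A_t:&\quad U(I)\ge\delta t/10\ \text{ for some interval }I\subseteq W_t,\\
B_t:&\quad V(I)\ge\delta t/10\ \text{ for some interval }I\subseteq W_t,
\ \text{ or }\ t=t_0.
\end{align*}
Note that $A_t$ depends only on the balls, and $B_t$ only on the bins.

\begin{lemma}\label{lem:window}
Every saturated arc containing $q$ lies in a window $W_t$ for which $A_t$ or
$B_t$ holds. If the arc has no bins, then it lies in one for which $B_t$ holds.
\end{lemma}
\begin{proof}
Let $I$ be the interval of cells traversed by the arc, starting with the cell
of its first key. Take the smallest $t$ with $|I|\le t$. Then $I\subseteq W_t$.
If $t=t_0$ we are done, so assume $|I|>t/2$. Let $J$ be $I$ without its first
and last cell. The arc contains every key in $J$, so $Y(J)\le X(I)$. As
$\lambda(J)\ge\lambda(I)-4$, we get from \eqref{eq:means} that
\[
U(I)+V(J)\ \ge\ \frac{\E Y(J)-\E X(I)}{C}\ \ge\ \delta\lambda(I)-8
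\ \ge\ \delta t/4-8\ \ge\ \delta t/5.
\]
Thus $A_t$ or $B_t$ holds. If the arc has no bins, then $Y(J)=0$, and already
$V(J)\ge\lambda(I)-8\ge\delta t/5$.
\end{proof}

\begin{lemma}\label{lem:tail}
$\Pr[A_t]=O((t_0/t)^2/c^2)$ and $\Pr[B_t]=O((t_0/t)^2)$.
\end{lemma}
\begin{proof}
For each level $j=0,\dots,\log_2t$, cut $W_t$ from its first cell into at most
$2t/2^j$ blocks of $2^j$ cells, the last block possibly shorter. Every interval
$I\subseteq W_t$ is a disjoint union of blocks, at most two from each level.
(If $W_t$ is the whole cycle and $I$ wraps around, then $I$ is a prefix and a
suffix, each needing at most one block per level.) Let $M_j$ be the maximum of
$(U-1)_+$ over the blocks of level $j$. Then
\[
U(I)\le2\sum_j(1+M_j).
\]
Since $2(1+\log_2t)\le4\sqrt t\le\delta t/20$, the event $A_t$ implies
$\sum_jM_j\ge\delta t/40$.

Summing \eqref{eq:UV} over the blocks of level $j$ gives
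$\E[M_j^4]=O(t2^j/c^2)$. By the triangle inequality for the norm
$\|Z\|_4=\E[Z^4]^{1/4}$,
\[
\Bigl\|\sum_jM_j\Bigr\|_4\le\sum_jO\bigl((t2^j/c^2)^{1/4}\bigr)
=O\bigl(\sqrt{t/c}\,\bigr).
\]
Markov's inequality now gives
$\Pr[A_t]=O((t/c)^2/(\delta t)^4)=O((t_0/t)^2/c^2)$. The same argument for $V$,
without the factor $1/c^2$, bounds $\Pr[B_t]$ when $t>t_0$. For $t=t_0$ the
bound on $\Pr[B_t]$ is trivial.
\end{proof}

\paragraph{Charging the other side.}
Let $N_t$ and $X_t$ be the numbers of bins and balls in $W_t$. By
\eqref{eq:means} and \eqref{eq:shift},
\[
\E[N_t]=O(t),\qquad \E[X_t/C]=O(t/c),\qquad
\E[X_t(X_t-1)/C^2]=O(t^2/c^2).
\]
Suppose a saturated arc in $W_t$ has $d$ bins. Then $d\le N_t$. Also
$d\le4X_t/C$, because every capacity is at least $C/4$. If the arc is
overloaded, then even $d\le4(X_t-1)/C$, and so $d\le d^2\le16X_t(X_t-1)/C^2$.
Lemma~\ref{lem:window} therefore yields
\begin{align*}
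D(q)&\le\sum_t[A_t]\,N_t+\sum_t[B_t]\,\frac{4X_t}{C},\\
D^+(q)&\le\sum_t[A_t]\,N_t
 +\sum_t[B_t]\min\Bigl\{\frac{4X_t}{C},\,\frac{16X_t(X_t-1)}{C^2}\Bigr\},\\
H(q)&\le\sum_t[B_t]\,X_t.
\end{align*}
In every product, one factor depends only on the balls and the other only on
the bins. So the expectations factor, and we can insert Lemma~\ref{lem:tail}.
Recall that $t$ runs over powers of two, so $\sum_t(t_0/t)^2\,t=2t_0$, and that
$t_0=\Theta(c^2/(c-1)^2)$.

For $D(q)$ we get
\[
\E[D(q)]=O\Bigl(\sum_t(t_0/t)^2\,(t/c^2+t/c)\Bigr)=O(t_0/c)
=O\Bigl(\frac{c}{(c-1)^2}\Bigr).
\]
Since $D^+(q)\le D(q)$, this also proves the claim for $D^+(q)$ when $c\le2$.
When $c\ge2$, we have $t_0=O(1)$, and
\begin{equation}\label{eq:log}
\E[D^+(q)]=O\Bigl(\frac1{c^2}
+\sum_t\frac1{t^2}\min\Bigl\{\frac tc,\frac{t^2}{c^2}\Bigr\}\Bigr)
=O\Bigl(\frac{\log c}{c^2}\Bigr).
\end{equation}
Indeed, each of the $O(\log c)$ terms with $t\le c$ equals $1/c^2$, and the
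remaining terms sum to at most $2/c^2$. Finally, $\E[H(q)]=O(t_0m/n)$. As
$H(q)$ does not depend on the capacities, we may double them all, which makes
$c\ge2$ and $t_0=O(1)$. This completes the proof of Theorem~\ref{thm:arcs}, and
with it the proof of Theorem~\ref{thm:main}.\qed

\begin{remark}
The logarithm enters only in \eqref{eq:log}, through the tail of $B_t$. If the
bins are hashed 7-independently, the standard sixth moment bound gives
$\E[V(I)^6]=O(|I|^3)$. The proof of Lemma~\ref{lem:tail} with sixth powers then
gives $\Pr[B_t]=O((t_0/t)^3)$, and \eqref{eq:log} becomes $O(1/c^2)$. In this
case Theorem~\ref{thm:main} holds with $c/(c-1)^2$ in place of $\phi(c)$.
\end{remark}

\end{document}
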